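\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{The nonrepetitive chromatic number\\ is exponential in the treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A path in a vertex-colored graph is \emph{repetitive} if its two halves carry
the same sequence of colors, and a coloring without such paths is
\emph{nonrepetitive}. It is known that graphs of treewidth $k$ have
nonrepetitive colorings with $4^k$ colors and that $\binom{k+2}{2}$ colors may
be needed. Whether polynomially many colors suffice has been an open problem.
We show that they do not: some graphs of treewidth $k$ need at least $1.272^k$
colors. We also lower the upper bound to $O(k^3 2^k)$. Finally, if only
repetitive paths on at most $2p$ vertices are forbidden, for a fixed $p$, then
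the number of colors needed is $\Theta(k^p)$.
\end{abstract}

\section{Introduction}

A path $x_1\dots x_{2m}$, $m\geq 1$, in a graph with a vertex coloring $c$ is
\emph{repetitive} if $c(x_i)=c(x_{m+i})$ for $i=1,\dots,m$. The coloring is
\emph{nonrepetitive} if no path is repetitive. A theorem of Thue~\cite{Th} says
that every path has such a coloring with three colors. Alon, Grytczuk,
Ha{\l}uszczak and Riordan~\cite{AGHR} extended the notion to arbitrary graphs.
The least number of colors in a nonrepetitive coloring of $G$ is its
\emph{nonrepetitive chromatic number}. We write $\pi(k)$ for the largest value
of this parameter among finite graphs of treewidth at most $k$.

Bar\'at and Varj\'u~\cite{BV} and K\"undgen and Pelsmajer~\cite{KP} proved that
$\pi(k)$ is finite, the latter with the bound $\pi(k)\leq 4^k$. Their approach
underlies the later proofs that planar graphs, and all proper minor-closed
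classes, have bounded nonrepetitive chromatic number~\cite{DEJWW}. In the other
direction, Albertson, Chappell, Kierstead, K\"undgen and
Ramamurthi~\cite{ACKKR} found graphs of treewidth $k$ on which $\binom{k+2}{2}$
colors are needed just to avoid repetitive paths on two and four vertices. To
our knowledge,
\[
 \binom{k+2}{2}\;\leq\;\pi(k)\;\leq\;4^k
\]
were the best known bounds for large $k$. Whether $\pi(k)$ is bounded by a
polynomial is stated as an open problem by Dujmovi\'c, Joret, Kozik and
Wood~\cite{DJKW}, who proved a quadratic bound in terms of the pathwidth; see
also the survey of Wood~\cite{W}.

Our main result answers this question in the negative. Let
$\varphi=(1+\sqrt5)/2$, so that $\sqrt{\varphi}>1.272$.

\begin{theorem}\label{lower}
For every $k\geq 1$ there is a finite chordal graph of treewidth at most $k$ in
which every coloring with fewer than $\varphi^{k/2}$ colors has a repetitive
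path. That is, $\pi(k)\geq\varphi^{k/2}$.
\end{theorem}

Hence $\pi(k)=2^{\Theta(k)}$. Moreover, graphs of treewidth at most $t-2$ have
no $K_t$-minor, so $K_t$-minor-free graphs may need $2^{\Omega(t)}$ colors.

On the side of avoiding repetitions, the base $4$ can be replaced by $2$.

\begin{theorem}\label{upper}
For every $k\geq 1$ we have $\pi(k)\leq 4k^2(k+1)2^k$.
\end{theorem}

We also consider short repetitions. Call a coloring \emph{$p$-nonrepetitive} if
no path on at most $2p$ vertices is repetitive, and define $\pi_p(k)$ in the
same way as $\pi(k)$. We allow $p=\infty$, so that $\pi_\infty(k)=\pi(k)$. The
cases $p=1$ and $p=2$ are proper colorings and star colorings, and
$\pi_1(k)=k+1$ and $\pi_2(k)=\binom{k+2}{2}$, see~\cite{ACKKR}. The degree keeps
growing with $p$.

\begin{theorem}\label{short}
For all integers $k,p\geq 1$,
\[
 \Bigl(\frac{k}{8p}\Bigr)^p\;\leq\;\pi_p(k)\;\leq\;\binom{k+p}{p}.
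\]
In particular, $\pi_p(k)=\Theta(k^p)$ for every fixed $p$.
\end{theorem}

Only the lower bound of Theorem~\ref{short} is new. The upper bound follows
from a result of Pilipczuk and Siebertz~\cite{PS}.

Our lower bounds use the kind of host in which Axenovich, Thomassen, Schade and
Ueckerdt~\cite{ATSU} force monochromatic subgraphs in planar graphs. They work
in a host built by stacking vertices in rounds, in which every edge has many
common neighbors. They prolong partial paths through these common neighbors,
and they measure progress so that it is made whichever color they meet there.
We use the analogous host of treewidth $k$, which Wiechert~\cite{Wi} also used
in a similar form for queue layouts. In it we prolong the two halves of many
almost repetitive paths at once. The new ingredient is a measure of progress for
such paths that satisfies the Fibonacci inequality. The shortest nontrivial
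paths of this kind are the ones behind the quadratic bound in~\cite{ACKKR}. Our
counting is modeled on the lower bounds for weak coloring numbers~\cite{GKRSS}
and centered colorings~\cite{DFMS} of graphs of bounded treewidth.

Section~\ref{definitions} introduces the host graph and the measure of
progress. Theorems~\ref{lower},~\ref{upper} and~\ref{short} are proved in
Sections~\ref{sec:lower},~\ref{sec:upper} and~\ref{sec:short}. We close with
open questions in Section~\ref{conclusions}.

\section{Definitions}\label{definitions}

Graphs are simple and may be infinite, but a coloring always uses finitely many
colors. Cliques may be empty. For a clique $X$ of $G$, let $N(X)$ be the set of
vertices outside $X$ that are adjacent to all of $X$. Thus $N(\emptyset)=V(G)$.

By a \emph{$k$-tree} we mean a finite graph with a linear order on its vertices
such that the earlier neighbors of each vertex, called its \emph{parents}, form
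a clique of size at most $k$. Every $k$-tree is chordal, and a finite graph has
treewidth at most $k$ if and only if it is a subgraph of a $k$-tree.

\medskip\noindent
{\bf Iterated $k$-tree $U_k(n)$:}\\
Let $U_k(0)$ be a single vertex. To obtain $U_k(n+1)$ from $U_k(n)$, add for
every clique $X$ of $U_k(n)$ with $|X|\leq k$ one new vertex whose neighbors are
the vertices of $X$. Each $U_k(n)$ is a $k$-tree. Let $U_k$ be the union of all
the graphs $U_k(n)$.

\medskip\noindent
{\bf Rich graph:}\\
For $k\geq 0$, a graph is \emph{$k$-rich} if $N(X)$ is infinite for every clique
$X$ with $|X|\leq k$. A $k$-rich graph is infinite, and it is $j$-rich for all
$0\leq j\leq k$.

\medskip\noindent
{\bf Trap:}\\
In a graph with a coloring $c$, a \emph{trap of order $\ell\geq 0$} is a path
\[
 w_1\dots w_\ell\; g\; v_1\dots v_\ell
 \qquad\text{with } c(w_i)=c(v_i) \text{ for } i=1,\dots,\ell .
\]
Its \emph{center} is $g$. If $\ell\geq 1$, its \emph{tip} is $v_\ell$ and its
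\emph{hinge} is the clique $\{w_\ell,g\}$. If $\ell=0$, the trap is the single
vertex $g$, its tip is $g$, and its hinge is $\{g\}$.

\medskip\noindent
{\bf Score:}\\
Let $H$ be a colored graph, let $q(H)$ be the number of colors appearing on
$H$, and let $h\in\{0,1,2,\dots,\infty\}$. For a vertex $v$ of $H$, consider all
traps in $H$ with tip $v$ and order at most $h$. Let $t_h(H,v)$ be the number of
different colors on their centers. For a color $y$, let
\[
 s_h(H,y)=\max\{t_h(H,v) : v\in V(H),\ c(v)=y\},
\]
with $s_h(H,y)=0$ if $y$ does not appear on $H$. The \emph{score} of $H$ is
$S_h(H)=\sum_y s_h(H,y)$.

None of these quantities increases when we decrease $h$ or pass to a subgraph.
Since $1=t_0(H,v)\leq t_h(H,v)\leq q(H)$ for every vertex $v$, we have
\begin{equation}\label{range}
 q(H)=S_0(H)\leq S_h(H)\leq q(H)^2 .
\end{equation}
We use the convention $\infty-1=\infty$.

\section{Proof of Theorem~\ref{lower}}\label{sec:lower}

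The first two lemmas allow us to work with rich graphs throughout.

\begin{lemma}\label{host}
Let $1\leq p\leq\infty$. The graph $U_k$ is $k$-rich. If every $U_k(n)$ has a
$p$-nonrepetitive coloring with at most $q$ colors, then so does $U_k$.
\end{lemma}

\begin{proof}
A clique of size at most $k$ in $U_k$ lies in some $U_k(n)$, and it receives a
new common neighbor in every later round. Thus $U_k$ is $k$-rich.

For each $n$, the set of $p$-nonrepetitive colorings of $U_k(n)$ with colors
from $\{1,\dots,q\}$ is finite and nonempty. Each such coloring of $U_k(n+1)$
restricts to one of $U_k(n)$. By K\H{o}nig's lemma, some coloring of $U_k$ is
$p$-nonrepetitive on every $U_k(n)$. Every path of $U_k$ lies in some $U_k(n)$,
so this coloring is $p$-nonrepetitive.
\end{proof}

\begin{lemma}\label{rich}
Let $G$ be $k$-rich, let $X$ be a clique with $|X|\leq k$, and let $Z$ be a
finite set of vertices. Then $G[N(X)\setminus Z]$ is $(k-|X|)$-rich.
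\end{lemma}

\begin{proof}
If $Y$ is a clique of $G[N(X)\setminus Z]$ with $|Y|\leq k-|X|$, then $X\cup Y$
is a clique of size at most $k$. Its infinitely many common neighbors all lie in
$N(X)$, and only finitely many of them lie in $Z$.
\end{proof}

A trap excludes one color from the neighborhood of its tip, and it can be
prolonged using a common neighbor of its hinge.

\begin{lemma}\label{trap}
Let $c$ be a $p$-nonrepetitive coloring, and let $T$ be a trap of order $\ell$
with center $g$, tip $u$ and hinge $K$. Let $v\notin V(T)$ be a neighbor of $u$.
\begin{enumerate}
\item[{\rm (a)}] If $\ell\leq p-1$, then $c(v)\neq c(g)$.
\item[{\rm (b)}] If some vertex $w\in N(K)\setminus(V(T)\cup\{v\})$ has the
color of $v$, then there is a trap of order $\ell+1$ with center $g$ and tip
$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=w_1\dots w_\ell\,g\,v_1\dots v_\ell$. If $c(v)=c(g)$, then
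$w_1\dots w_\ell\,g\,v_1\dots v_\ell\,v$ is a repetitive path on $2\ell+2$
vertices. This proves (a). For (b), the required trap is
$w_1\dots w_\ell\,w\,g\,v_1\dots v_\ell\,v$.
\end{proof}

The next lemma is the main step. We compare the neighborhood of a tip with the
common neighborhoods of the corresponding hinges. A color that appears in both
places prolongs traps. A color that appears only at the hinges is an additional
color. In both cases the score grows.

\begin{lemma}\label{step}
Let $k\geq 2$ and $1\leq h\leq p\leq\infty$. Let $G$ be a $k$-rich graph with a
$p$-nonrepetitive coloring. Then $G$ has a $(k-1)$-rich subgraph $G_0$ and a
$(k-2)$-rich subgraph $G'$ such that
\[
 S_h(G)\;\geq\; S_h(G_0)+S_{h-1}(G').
\]
\end{lemma}

\begin{proof}
Choose a vertex $u$ for which $m=t_{h-1}(G,u)$ is as large as possible. Then
$m\geq 1$, and
\begin{equation}\label{max}
 s_{h-1}(G,y)\leq m\qquad\text{for every color } y.
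\end{equation}
Fix traps $T_1,\dots,T_m$ with tip $u$ and order at most $h-1$ whose centers
$g_1,\dots,g_m$ have pairwise different colors. These traps may intersect each
other. Let $K_i$ be the hinge of $T_i$, and let
$Z=V(T_1)\cup\dots\cup V(T_m)$. Define
\[
 G_0=G[N(\{u\})\setminus Z].
\]
For each color $y$ appearing on $G_0$, fix a vertex $v_y$ of $G_0$ of color $y$
with $t_h(G_0,v_y)=s_h(G_0,y)$. Let $Z'$ consist of $Z$ and all the vertices
$v_y$, and define
\[
 G_i=G[N(K_i)\setminus Z'],\qquad i=1,\dots,m.
\]
The sets $Z$ and $Z'$ are finite and $|K_i|\leq 2$. By Lemma~\ref{rich}, the
graph $G_0$ is $(k-1)$-rich and $G_1,\dots,G_m$ are $(k-2)$-rich.

\begin{claim*}
For every color $y$,
\[
 s_h(G,y)\;\geq\; s_h(G_0,y)+\frac1m\sum_{i=1}^m s_{h-1}(G_i,y).
\]
\end{claim*}

\begin{description}
\item[Case 1: $y$ does not appear on $G_0$.]
Then $s_h(G_0,y)=0$. Each term $s_{h-1}(G_i,y)$ is at most $s_h(G,y)$, and hence
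so is their average.

\item[Case 2: $y$ appears on $G_0$.]
Let $I$ be the set of those $i\in\{1,\dots,m\}$ for which $y$ appears on $G_i$.
For $i\notin I$ we have $s_{h-1}(G_i,y)=0$. For $i\in I$ we have
$s_{h-1}(G_i,y)\leq s_{h-1}(G,y)\leq m$ by~\eqref{max}. So the average in the
Claim is at most $|I|$, and it suffices to show that
\begin{equation}\label{gain}
 t_h(G,v_y)\geq t_h(G_0,v_y)+|I|.
\end{equation}

Let $i\in I$, and let $w$ be a vertex of color $y$ in $G_i$. The vertex $v_y$ is
a neighbor of $u$ outside $T_i$. The vertex $w$ lies in $N(K_i)$, outside $T_i$,
and is different from $v_y$. By Lemma~\ref{trap}(b), $G$ contains a trap of
order at most $h$ with center $g_i$ and tip $v_y$. Thus the $|I|$ colors
$c(g_i)$, $i\in I$, are counted by $t_h(G,v_y)$.

On the other hand, every vertex of $G_0$ is a neighbor of $u$ outside $T_i$, and
$T_i$ has order at most $h-1\leq p-1$. By Lemma~\ref{trap}(a), the color
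$c(g_i)$ does not appear on $G_0$. So none of these $|I|$ colors is counted by
$t_h(G_0,v_y)$. Every color counted by $t_h(G_0,v_y)$ is also counted by
$t_h(G,v_y)$, and~\eqref{gain} follows.
\end{description}

The Claim is proved. Summing it over all colors gives
\[
 S_h(G)\geq S_h(G_0)+\frac1m\sum_{i=1}^m S_{h-1}(G_i).
\]
Let $G'$ be one of $G_1,\dots,G_m$ with the smallest value of $S_{h-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We show by induction on $k$ that $S_\infty(G)\geq\varphi^k$ for every
nonrepetitively colored $k$-rich graph $G$. A $0$-rich graph has a vertex. A
$1$-rich graph has an edge, whose ends get different colors. By~\eqref{range},
this settles the cases $k=0$ and $k=1$. For $k\geq2$, Lemma~\ref{step} with
$h=p=\infty$ gives
\[
 S_\infty(G)\geq\varphi^{k-1}+\varphi^{k-2}=\varphi^k .
\]

Now~\eqref{range} shows that every nonrepetitive coloring of a $k$-rich graph
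uses at least $\varphi^{k/2}$ colors. By Lemma~\ref{host}, this applies to
$U_k$, and therefore some finite graph $U_k(n)$ has no nonrepetitive coloring
with fewer than $\varphi^{k/2}$ colors.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{sec:upper}

A nonrepetitive coloring remains nonrepetitive on subgraphs, so it suffices to
color a $k$-tree $G$. We write $u<v$ if $u$ is earlier than $v$. A path
$x_1\dots x_n$ is \emph{increasing} if $x_1<\dots<x_n$. We combine two
colorings. The first records the direction of every edge, and the second rules
out increasing repetitive paths.

The first coloring is an oriented coloring, and the bound below is due to
Sopena~\cite{So}. We include the short argument.

\begin{lemma}\label{orient}
The $k$-tree $G$ has a proper coloring $\alpha$ with at most $(k+1)2^k$ colors
and the following property. If $uv$ and $u'v'$ are edges with
$\alpha(u)=\alpha(u')$ and $\alpha(v)=\alpha(v')$, then $u<v$ if and only if
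$u'<v'$.
\end{lemma}

\begin{proof}
Color greedily to obtain a proper coloring $\chi$ with colors $1,\dots,k+1$. We
give each vertex $v$ a vector $b_v$ of $k$ bits, indexed by the colors other
than $\chi(v)$. We treat the vertices in order. For each parent $u$ of $v$, set
the bit $b_v(\chi(u))$ so that
\[
 b_v(\chi(u))\neq b_u(\chi(v))\quad\text{if and only if}\quad\chi(u)<\chi(v).
\]
The parents of $v$ form a clique, so they concern different bits of $b_v$. Set
the remaining bits to $0$, and let $\alpha(v)=(\chi(v),b_v)$.

For any edge $uv$, the bits $b_v(\chi(u))$ and $b_u(\chi(v))$ differ exactly
when the earlier end has the smaller value of $\chi$. Hence $\alpha(u)$ and
$\alpha(v)$ determine which end is earlier.
\end{proof}

The second coloring comes from a weight argument in the manner of Erd\H{o}s and
Selfridge~\cite{ES}. Such weights have been used to avoid patterns in words by
Miller~\cite{Mi} and by Rosenfeld and Shen~\cite{RS}.

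\begin{lemma}\label{monotone}
The $k$-tree $G$ has a coloring $\psi$ with at most $4k^2$ colors in which no
increasing path is repetitive.
\end{lemma}

\begin{proof}
We color the vertices in order. A \emph{threat} at a colored vertex $v$ is a
pair $(P,d)$, where $P=x_1\dots x_{d+j}$ is an increasing path ending at $v$,
$0\leq j<d$, and $\psi(x_i)=\psi(x_{d+i})$ for $i=1,\dots,j$. This threat
\emph{calls for} the color $\psi(x_{j+1})$, and its \emph{weight} is
$(2k)^{j-d}$. We maintain two properties for every colored vertex $v$:
\begin{enumerate}
\item[(i)] no repetitive increasing path ends at $v$;
\item[(ii)] the threats at $v$ have total weight less than $2/k$.
\end{enumerate}

Let $v$ be the next vertex. It has at most $k$ parents, so by (ii) the threats
at its parents have total weight less than $2$. Each threat calls for one color.
Hence there is a color $y$ among the $4k^2$ colors such that the threats at
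parents of $v$ that call for $y$ have total weight less than $1/(2k^2)$. Set
$\psi(v)=y$.

Suppose that $x_1\dots x_{2d}$ is a repetitive increasing path ending at $v$.
Then $(x_1\dots x_{2d-1},d)$ is a threat at a parent of $v$. It calls for $y$
and has weight $1/(2k)\geq 1/(2k^2)$, a contradiction. Thus (i) holds.

At most $k^{d-1}$ increasing paths on $d$ vertices end at $v$. So the threats at
$v$ with $j=0$ have total weight at most
\[
 \sum_{d\geq1}k^{d-1}(2k)^{-d}=\frac1k .
\]
If $(P,d)$ is a threat at $v$ with $j\geq1$, then $(P-v,d)$ is a threat at a
parent of $v$ that calls for $y$, and its weight is smaller by the factor $2k$.
Different threats at $v$ yield different threats in this way. So the threats at
$v$ with $j\geq1$ have total weight less than $2k/(2k^2)=1/k$. Thus (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $c(v)=(\alpha(v),\psi(v))$. This coloring uses at most $4k^2(k+1)2^k$
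colors. Suppose that it has a repetitive path, and let $P=x_1\dots x_{2m}$ be a
shortest one. Since $\alpha$ is proper, $m\geq2$. By Lemma~\ref{orient},
\begin{equation}\label{same}
 x_i<x_{i+1}\iff x_{m+i}<x_{m+i+1}\qquad\text{for } i=1,\dots,m-1 .
\end{equation}

Call $x_i$, $1<i<2m$, a \emph{peak} if $x_{i-1}<x_i$ and $x_{i+1}<x_i$. The two
neighbors of a peak on $P$ are both parents of it, so they are adjacent and the
peak can be skipped. Shortcuts of this kind were also used in~\cite{KP}. We show
that $P$ has no peak.

If $x_m$ is a peak, delete $x_m$ and $x_{2m}$. If $x_{m+1}$ is a peak, delete
$x_1$ and $x_{m+1}$. Any other peak is $x_i$ or $x_{m+i}$ for some $i$ with
$2\leq i\leq m-1$. By~\eqref{same}, both of these vertices are then peaks. They
are not consecutive on $P$, and we delete both. In each case the remaining
vertices, in their order along $P$, form a repetitive path on $2m-2$ vertices.
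This contradicts the choice of $P$.

As $P$ has no peak, an ascent $x_i<x_{i+1}$ is never followed by a later descent
$x_j>x_{j+1}$. If $x_1<x_2$, then $P$ is increasing. If $x_1>x_2$, then
$x_{m+1}>x_{m+2}$ by~\eqref{same}, so $x_1>x_2>\dots>x_{m+2}$. Applying
\eqref{same} again gives $x_{m+1}>\dots>x_{2m}$, so the reverse of $P$ is
increasing. The reverse of a repetitive path is repetitive. In both cases we
have an increasing path that is repetitive under $\psi$, contrary to
Lemma~\ref{monotone}.
\end{proof}

\section{Proof of Theorem~\ref{short}}\label{sec:short}

A coloring is \emph{$p$-centered} if every connected subgraph either receives
more than $p$ colors or has a color that appears on it exactly once. Pilipczuk
and Siebertz~\cite{PS} proved that every finite graph of treewidth at most $k$
has a $p$-centered coloring with at most $\binom{k+p}{p}$ colors. A repetitive
path on at most $2p$ vertices receives at most $p$ colors, each at least twice.
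So $p$-centered colorings are $p$-nonrepetitive, and the upper bound follows.

For the lower bound, fix $p$. For $k\geq0$, let $a_k$ be the least number of
colors in a $p$-nonrepetitive coloring of a $k$-rich graph, the minimum being
taken over all such graphs. By Lemma~\ref{host} we have
$1\leq a_k\leq\pi_p(k)$. When the order of the traps is taken into account,
Lemma~\ref{step} becomes Pascal's rule.

\begin{lemma}\label{pascal}
Let $j,n\geq0$ and $0\leq h\leq p$. If $G$ is a $(j+n+h)$-rich graph with a
$p$-nonrepetitive coloring, then $S_h(G)\geq\binom nh a_j$.
\end{lemma}

\begin{proof}
If $h=0$, then $S_0(G)=q(G)\geq a_j$ because $G$ is $j$-rich. If $h\geq1$ and
$n=0$, the right-hand side is $0$. Now let $h,n\geq1$ and use induction on $n$.
Lemma~\ref{step} provides a $(j+(n-1)+h)$-rich subgraph $G_0$ and a
$(j+(n-1)+(h-1))$-rich subgraph $G'$ with
\[
 S_h(G)\geq S_h(G_0)+S_{h-1}(G')
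 \geq\binom{n-1}{h}a_j+\binom{n-1}{h-1}a_j=\binom nh a_j . \qedhere
\]
\end{proof}

Apply Lemma~\ref{pascal} with $h=p$ to a $(j+n+p)$-rich graph colored with
$a_{j+n+p}$ colors. Together with~\eqref{range}, it gives
\begin{equation}\label{boot}
 a_{j+n+p}^2\geq\binom np a_j\qquad\text{for all } j,n\geq0 .
\end{equation}

We prove $a_k\geq(k/(8p))^p$ by induction on $k$. For $k\leq 8p$ this holds
because $a_k\geq1$. For $k>8p$, let $j=\lceil k/2\rceil$ and
$n=\lfloor k/2\rfloor-p$. Then $j<k$ and $j+n+p=k$. Moreover,
\[
 n\geq\frac{k-1}{2}-\frac k8\geq\frac k4\geq p,
\]
so $\binom np\geq(n/p)^p\geq(k/(4p))^p$. By~\eqref{boot} and the induction
hypothesis,
\[
 a_k^2\;\geq\;\Bigl(\frac{k}{4p}\Bigr)^p\Bigl(\frac{k}{16p}\Bigr)^p
 \;=\;\Bigl(\frac{k}{8p}\Bigr)^{2p}.
\]
Since $\pi_p(k)\geq a_k$, the proof is complete. \qed

\section{Conclusions}\label{conclusions}

The nonrepetitive chromatic number of graphs of treewidth $k$ can be
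exponential in $k$, although it is at most quadratic in the pathwidth.
Theorems~\ref{lower} and~\ref{upper} place the base of the exponential between
$\sqrt\varphi$ and $2$. We have not determined it.

\medskip
{\bf 1.} Is $\pi(k)=2^{k-o(k)}$?

\medskip\noindent
We passed from $U_k$ to a finite graph by compactness. By the pathwidth bound
of~\cite{DJKW}, any graph as in Theorem~\ref{lower} has pathwidth exponential in
$k$. Since an $n$-vertex graph of treewidth $k$ has pathwidth $O(k\log n)$, it
has doubly exponentially many vertices.

\medskip
{\bf 2.} Are there graphs of treewidth $k$ on $2^{2^{O(k)}}$ vertices that need
$2^{\Omega(k)}$ colors?

\medskip\noindent
Our traps are designed for paths that consist of two equally colored blocks.

\medskip
{\bf 3.} Let $r\geq3$ be fixed. Are exponentially many colors in the treewidth
needed to avoid paths that consist of $r$ equally colored blocks?

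\end{document}
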